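\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathrm{T}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\cind}{\textnormal{c-ind}}
\newcommand{\ord}{\mathrm{Ord}_{P^-}^G}
\newcommand{\cores}{\mathrm{cor}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\Rep}{\mathfrak{Rep}^\infty}
\newcommand{\Repl}{\mathfrak{Rep}^{\mathrm{ladm}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\RP}{\mathcal{R}_P^G}
\newcommand{\RH}{\mathcal{R}_{\cH_M}^{\cH}}
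\newcommand{\bG}{\mathbf{G}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fI}{\mathfrak{I}}

\begin{document}

\title{Short proofs of the spectral sequences for pro-$p$-Iwahori cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a $p$-adic reductive group and $I_1$ a pro-$p$-Iwahori subgroup.
Kozio\l{} related the Hecke modules $\rH^i(I_1,\pi)$ of a mod-$p$ representation
$\pi$, by means of spectral sequences, to the derived right adjoint of parabolic
induction, to derived ordinary parts, and to higher smooth duals. We give short
proofs of these results, obtaining each spectral sequence from a single complex
of smooth representations. For ordinary parts the argument needs no central
character and covers all groups of semisimple rank one. With Emerton's
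$\delta$-functor in place of the derived functors, it covers all reductive groups.
\end{abstract}

\maketitle

\section{Introduction}

Several basic operations on mod-$p$ representations of a $p$-adic group are only
left exact. Among them are invariants under a pro-$p$ subgroup, ordinary parts,
and the smooth dual. The relations between these operations therefore take the
form of spectral sequences. Kozio\l{} \cite[Thms.~1.1--1.3]{Koz21} constructed
three of these and used them to compute pro-$p$-Iwahori cohomology. The aim of
this article is to give simpler proofs of all three.

Let $\bG$ be a connected reductive group over a finite extension $F$ of $\bbQ_p$,
and put $G=\bG(F)$. Coefficients lie in a finite field $C$ of characteristic $p$.
Fix a pro-$p$-Iwahori subgroup $I_1$, with Hecke algebra $\cH$, and a standard
parabolic subgroup $P=M\ltimes N$. Write $\cH_M$ for the Hecke algebra of $M$
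relative to $I_{M,1}=I_1\cap M$. In each of the three proofs we write down a
complex of smooth representations whose terms are acyclic for $I_{M,1}$ or $I_1$,
and we compute its invariants. The theorem is then the hypercohomology spectral
sequence of that complex.

\medskip

Section \ref{sec:ord} concerns the passage from $G$ to $M$. Let $\RP$ and $\RH$
be the right adjoints of parabolic induction for smooth representations and for
Hecke modules, respectively.

\begin{thm}\label{thm:smooth}
Every admissible $G$-representation $\pi$ gives rise to a spectral sequence of
$\cH_M$-modules
$$E_2^{i,j}=\rH^i\big(I_{M,1},\rR^j\RP(\pi)\big)\Longrightarrow
\RH\big(\rH^{i+j}(I_1,\pi)\big).$$
\end{thm}

The proof in \cite{Koz21} combines the degree zero case, due to
Ollivier--Vign\'eras \cite[Thm.~1]{OV}, with an acyclicity lemma that rests on
Abe's work on duals of Hecke modules. We deduce both from one short exact
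sequence, which presents $\Ind_P^G\cind_{I_{M,1}}^M(C)$ as a direct limit of
copies of $\cind_{I_1}^G(C)$. This description of the induced representation is
known: it follows from \cite{OV}, and Hoff--Meier--Spie\ss{} prove a more general
version with equivariant sheaves \cite[Thm.~B]{HMS}. Here it is checked directly
on cosets. The way we use it is Milnor's telescope argument \cite{Mil}.

The second result involves Emerton's functor $\ord$ and his $\delta$-functor
$\rH^j\ord$ \cite{EmI,EmII}.

\begin{thm}\label{thm:ord}
Let $\pi$ be an admissible $G$-representation.
\begin{enumerate}
\item[(a)] There is a spectral sequence of $\cH_M$-modules
$$E_2^{i,j}=\rH^i\big(I_{M,1},\rH^j\ord(\pi)\big)\Longrightarrow
\RH\big(\rH^{i+j}(I_1,\pi)\big).$$
\item[(b)] If $\bG$ has semisimple $F$-rank at most $1$, then $\rH^j\ord$ may be
replaced by the derived functor $\rR^j\ord$, formed in the category of locally
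admissible $G$-representations.
\end{enumerate}
\end{thm}

Theorem 1.2 of \cite{Koz21} is the case of (b) in which $\pi$ has a central
character and the derived group of $\bG$ has simply connected cover
$\mathbf{SL}_2$. Its proof resolves $\pi$ by admissible representations, compares
derived functors across three categories, and verifies cases of three
conjectures. Part (a) can also be obtained from Theorem \ref{thm:smooth} and the
isomorphism $\rR^j\RP(\pi)\cong\rH^j\ord(\pi)$ of \cite{HMS}. We take neither
route. The formula for $\ord$ as a localization makes sense for every smooth
representation, so we apply it to an ordinary injective resolution. Part (a) then
reduces to the contraction argument familiar from the theory of Jacquet modules
(cf.\ \cite[\S4.1]{Cas} and \cite{EmI}).

Part (b) needs one vanishing statement, which is proved in Appendix \ref{app}.
The idea, gluing two actions over an amalgam, is that of Emerton--Pa\v{s}k\=unas
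\cite{EP} and \cite[App.~A]{Koz21}. We shorten it in two ways. A pair of shears
replaces the injective envelopes, and the finiteness of $C$ disposes of the center
in one step.

Section \ref{sec:dual} treats Kohlhaase's higher smooth duals $S^j$ \cite{Koh}.
Put $d=\dim_{\bbQ_p}(G)$.

\begin{thm}\label{thm:dual}
Assume that $I_1$ has no torsion, and let $\xi$ be the orientation character of
$G$. Every smooth $G$-representation $\pi$ gives rise to a spectral sequence of
$\cH$-modules
$$E_2^{i,j}=\rH^i\big(I_1,S^j(\pi)\big)\Longrightarrow
\rH^{d-i-j}(I_1,\pi)^\vee(\xi).$$
\end{thm}

The closest earlier argument is that of Schneider--Sorensen \cite[Prop.~2.7]{SS},
which is already much shorter than the original. They identify $S^j$ with a
derived internal Hom, take acyclicity and duality from Verdier's appendix to
\cite{Ser}, and then verify that the Yoneda pairing respects Hecke operators and
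that the resulting twist is a character. We share their outline, a spectral
sequence followed by Poincar\'e duality, but we use the smooth vectors in the
standard cochain complex of $\pi^\vee$. This removes the internal Hom, the
dualizing object and Verdier's results. Duality is the usual cup product, and
Hecke equivariance is the projection formula for cochains, as in the case of
trivial coefficients \cite{Koz18,OS}. The twist is defined by the action of $G$ on
a line, so it is a character by construction.

No result of \cite{Koz21}, \cite{OV}, \cite{HMS}, \cite{EP} or \cite{SS} is used
in the proofs. The background facts we rely on are stated in Section
\ref{sec:not}, Subsections \ref{sub:prelim} and \ref{sub:review}, and the first
paragraph of the appendix.

\section{Notation}\label{sec:not}

\subsection{Basic notation}

Fix a maximal $F$-split torus of $\bG$ whose centralizer lies in the Levi subgroup
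under consideration. The Iwahori subgroup $I$ is attached to a chamber in the
apartment of this torus, and $I_1$ is its pro-$p$ radical. Let $P^-=M\ltimes N^-$
be opposite to $P$, and put $N_0=I_1\cap N$ and $N_0^-=I_1\cap N^-$. We have the
Iwahori decomposition $I_1=N_0I_{M,1}N_0^-$, with the factors in any order. Put
$$M^+=\{m\in M: mN_0m^{-1}\subset N_0,\ m^{-1}N_0^-m\subset N_0^-\}.$$
Fix a central element $z$ of $M$ such that $z^{-1}\in M^+$, conjugation by $z$
contracts $N^-$, and conjugation by $z^{-1}$ contracts $N$ \cite[Lem.~6.14]{BK}.
As $n\to\infty$, the groups $N_n=z^nN_0z^{-n}$ exhaust $N$, while the groups
$N_n^-=z^nN_0^-z^{-n}$ shrink to $\{1\}$. In particular
$M=\bigcup_{n\ge0}z^nM^+$.

\subsection{Representations}

We write $\Rep(G)$ and $\Repl(G)$ for the categories of smooth and of locally
admissible representations. Both have enough injectives
\cite[Prop.~2.1.1]{EmII}. The linear dual of $V$ is $V^\vee$, the characteristic
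function of a set $\Sigma$ is $1_\Sigma$, and the cohomology of a complex is
$h^n$. For a compact group $U$, the space $C^\infty(U)$ of locally constant
functions is injective in $\Rep(U)$. We use three standard facts.
\begin{enumerate}
\item[(R1)] Restriction from a $p$-adic Lie group to a compact subgroup preserves
injective smooth representations \cite[Props.~2.1.2, 2.1.11]{EmII}.
\item[(R2)] Cohomology of a profinite group commutes with filtered direct limits
of smooth representations \cite[\S I.2.2]{Ser}.
\item[(R3)] If $\pi$ is an admissible representation of a compact $p$-adic Lie
group $U$, then $\pi$ embeds in $C^\infty(U)^r$ for some finite $r$, its quotients
are admissible, and every $\rH^n(U,\pi)$ is finite-dimensional. These follow from
the noetherianity of the completed group algebra $\Lambda(U)$; see
\cite[\S2.2]{EmI} and \cite[Lem.~3.4.4]{EmII}.
\end{enumerate}

\subsection{Hecke algebras}

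For $V\in\Rep(G)$, the element $\T_g=1_{I_1gI_1}$ of $\cH$ acts on the right of
$V^{I_1}$ by
\begin{equation}\label{eq:hecke}
v\cdot\T_g=\sum_{k\in I_1/(I_1\cap g^{-1}I_1g)}kg^{-1}v.
\end{equation}
The $\cH$-modules $\rH^i(I_1,V)$ are the derived functors of $V\mapsto V^{I_1}$.
The same conventions apply to the elements $\T^M_m$ of $\cH_M$. For a right
$\cH$-module $\fm$ and a character $\xi$ of $G$ trivial on $I_1$, the module
$\fm^\vee(\xi)$ is the space $\fm^\vee$ with the action
$$(f\cdot\T_g)(v)=\xi(g)^{-1}f(v\cdot\T_{g^{-1}}).$$

All of our spectral sequences are instances of the following standard one.

\begin{lemma}\label{lem:hyper}
Let $Y^\bullet$ be a complex in $\Rep(G)$, concentrated in degrees $\ge0$, with
$\rH^i(I_1,Y^n)=0$ for all $i>0$ and all $n$. Then there is a spectral sequence of
$\cH$-modules
$$E_2^{i,j}=\rH^i\big(I_1,h^j(Y^\bullet)\big)\Longrightarrow
h^{i+j}\big((Y^\bullet)^{I_1}\big).$$
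The same holds for $M$, $I_{M,1}$ and $\cH_M$.
\end{lemma}

\begin{proof}
Take $I_1$-invariants in a Cartan--Eilenberg resolution of $Y^\bullet$ in
$\Rep(G)$. The result is a first quadrant double complex of $\cH$-modules. One of
its two spectral sequences collapses to the cohomology of $(Y^\bullet)^{I_1}$, and
the other has the stated $E_2$ page.
\end{proof}

\section{Ordinary parts}\label{sec:ord}

\subsection{Preliminaries}\label{sub:prelim}

\subsubsection{Smooth representations}

Let $V\in\Rep(G)$. The monoid $(M^+)^{-1}$ acts on $V^{N_0^-}$ by
$$h\ast v=\sum_{u\in N_0^-/hN_0^-h^{-1}}uhv,$$
and this extends the given action of $I_{M,1}$. Inverting $z$ produces a smooth
$M$-representation
$$\cJ(V)=C[z^{\pm1}]\otimes_{C[z]}V^{N_0^-}.$$
The functor $\cJ:\Rep(G)\to\Rep(M)$ is left exact. By (R1) and the exactness of
localization, its derived functors are
\begin{equation}\label{eq:RJ}
\rR^j\cJ(V)=C[z^{\pm1}]\otimes_{C[z]}\rH^j(N_0^-,V),
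\end{equation}
where $h$ acts on cohomology by conjugation followed by corestriction. For locally
admissible $V$, the right side is Emerton's $\rH^j\ord(V)$, and for $j=0$ it is
$\ord(V)$ \cite[Def.~3.3.1, Lem.~3.2.1, Thm.~3.4.7]{EmII}. This is also how these
functors are introduced in \cite{Koz21}.

\subsubsection{Hecke modules}

Let $\cH_M^+\subset\cH_M$ be the subalgebra of functions supported on $M^+$, and
let $t$ be its central element $\T^M_{z^{-1}}$. By \cite[Thm.~1.4]{Vig}, the map
$\T^M_m\mapsto\T_m$ is an algebra homomorphism $\cH_M^+\to\cH$, and
$\cH_M=\cH_M^+[t^{-1}]$. We regard every $\cH$-module $\fm$ as an
$\cH_M^+$-module through this map. It then gives two $\cH_M$-modules,
$$\fm[t^{-1}]=\fm\otimes_{\cH_M^+}\cH_M\qquad\text{and}\qquad
\RH(\fm)=\Hom_{\cH_M^+}(\cH_M,\fm).$$
The map $f\mapsto(f(t^{-n}))_n$ identifies $\RH(\fm)$ with the kernel of
$$\delta_\fm:\prod_{n\ge0}\fm\longrightarrow\prod_{n\ge0}\fm,\qquad
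(v_n)_n\longmapsto(v_n-v_{n+1}\cdot t)_n.$$

\begin{lemma}\label{lem:fitting}
If $\fm$ is finite-dimensional, then $\RH(\fm)\cong\fm[t^{-1}]$ as
$\cH_M$-modules, and $\delta_\fm$ is surjective.
\end{lemma}

\begin{proof}
By Fitting's lemma, $\fm=\fm_0\oplus\fm_1$ as an $\cH_M^+$-module, with $t$
nilpotent on $\fm_0$ and invertible on $\fm_1$. Both constructions send $\fm_0$ to
$0$ and $\fm_1$ to itself. The equations $v_n-v_{n+1}\cdot t=w_n$ are solved in
$\fm_0$ by $v_n=\sum_{i\ge0}w_{n+i}\cdot t^i$, and in $\fm_1$ recursively from
$v_0=0$.
\end{proof}

\subsubsection{Comparison}

For $\sigma\in\Rep(M)$ and $w\in\sigma$, let $f_w\in\Ind_P^G(\sigma)$ be the
function supported on $PN_0^-$ that is equal to $w$ on $N_0^-$.

\begin{lemma}\label{lem:linear}
For $V\in\Rep(G)$ and $\sigma\in\Rep(M)$, the maps
$$V^{I_1}\to\cJ(V)^{I_{M,1}},\ \ v\mapsto1\otimes v,\qquad\text{and}\qquad
\sigma^{I_{M,1}}\to\Ind_P^G(\sigma)^{I_1},\ \ w\mapsto f_w,$$
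are $\cH_M^+$-linear. Moreover, $v\cdot t=z\ast v$ for $v\in V^{I_1}$.
\end{lemma}

\begin{proof}
Let $h\in(M^+)^{-1}$. Uniqueness of factorization in $N^-MN$ gives
\begin{equation}\label{eq:cap}
I_1\cap hI_1h^{-1}=(hN_0^-h^{-1})\,(I_{M,1}\cap hI_{M,1}h^{-1})\,N_0.
\end{equation}
Hence the left cosets of this group in $I_1$ are represented by the products $ku$,
with $k\in I_{M,1}/(I_{M,1}\cap hI_{M,1}h^{-1})$ and $u\in N_0^-/hN_0^-h^{-1}$.
Formula \eqref{eq:hecke} becomes
$$v\cdot\T_{h^{-1}}=\sum_kk(h\ast v),$$
which is the formula for $\T^M_{h^{-1}}$ with respect to the action $\ast$. This
proves both claims about $V$.

The translate $hf_w$ is supported on $P\,hN_0^-h^{-1}$ and equals $hw$ on
$hN_0^-h^{-1}$. Thus $h\ast f_w=f_{hw}$. If $w$ is fixed by $I_{M,1}$, then $f_w$
is supported on $PI_1$ and constant on $I_1$, so it is fixed by $I_1$. The formula
above now gives $f_w\cdot\T_{h^{-1}}=\sum_kf_{khw}=f_{w\cdot\T^M_{h^{-1}}}$.
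\end{proof}

\subsection{The admissible case}

\begin{lemma}\label{lem:J}
Let $V\in\Rep(G)$.
\begin{enumerate}
\item[(a)] The map $v\mapsto1\otimes v$ induces a natural isomorphism of
$\cH_M$-modules $V^{I_1}[t^{-1}]\cong\cJ(V)^{I_{M,1}}$.
\item[(b)] If $V$ is injective, then $\rH^i(I_{M,1},\cJ(V))=0$ for $i>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
As a representation of $I_{M,1}$, the space $\cJ(V)$ is the direct limit of copies
of $V^{N_0^-}$ along $v\mapsto z\ast v$. Put $L=I_{M,1}N_0^-$.

(a) By Lemma \ref{lem:linear}, the map is $\cH_M$-linear and is obtained from the
inclusion $V^{I_1}\subset V^L$ by inverting $z$. So it is injective. Given
$v\in V^L$, choose $n$ such that $z^{-n}N_0z^n$ fixes $v$. Then $z^nv$ is fixed by
$N_n^-I_{M,1}N_0=I_1\cap z^nI_1z^{-n}$. By \eqref{eq:cap}, $z^n\ast v$ is the
trace of $z^nv$ from this group to $I_1$. Thus $z^n\ast v\in V^{I_1}$, which
proves surjectivity.

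(b) By (R1), $V$ is injective over $L$. Taking $N_0^-$-invariants is right adjoint
to inflation, so $V^{N_0^-}$ is injective over $L/N_0^-=I_{M,1}$. Now apply (R2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ord}]
(a) Let $\pi\to A^\bullet$ be an injective resolution in $\Rep(G)$. By Lemma
\ref{lem:J}(b), we may apply Lemma \ref{lem:hyper} to $\cJ(A^\bullet)$. The $j$th
cohomology of this complex is $\rH^j\ord(\pi)$, by \eqref{eq:RJ}. By Lemma
\ref{lem:J}(a), the abutment in degree $n$ is
$$h^n\big((A^\bullet)^{I_1}[t^{-1}]\big)=\rH^n(I_1,\pi)[t^{-1}].$$
By (R3) and Lemma \ref{lem:fitting}, this is $\RH(\rH^n(I_1,\pi))$.

(b) Let $\pi\to\Omega^\bullet$ be an injective resolution in $\Repl(G)$. Its terms
are $\cJ$-acyclic, by Proposition \ref{prop:rank1} and \eqref{eq:RJ}. Therefore
$\rR^j\ord(\pi)=h^j(\cJ(\Omega^\bullet))\cong\rR^j\cJ(\pi)=\rH^j\ord(\pi)$.
\end{proof}

\subsection{The smooth case}

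Let $X$ and $X_M$ be the spaces of finitely supported functions on
$I_1\backslash G$ and $I_{M,1}\backslash M$, with the action by right translation.
Put $e=1_{I_{M,1}}\in X_M$. Evaluation at $1_{I_1}$ identifies $\Hom_G(X,V)$ with
$V^{I_1}$. Under this identification $t$ acts by precomposition with a
$G$-endomorphism $\tau$ of $X$, and $\tau^n(1_{I_1})=1_{I_1z^{-n}I_1}$.

Let $\psi_n:X\to\Ind_P^G(X_M)$ be the $G$-map sending $1_{I_1}$ to $f_{z^{-n}e}$.
Lemma \ref{lem:linear} gives $\psi_{n+1}\tau=\psi_n$.

\begin{propn}\label{prop:limit}
The maps $\psi_n$ induce an isomorphism
$\varinjlim\,(X\xrightarrow{\tau}X\xrightarrow{\tau}\cdots)\cong\Ind_P^G(X_M)$.
\end{propn}

\begin{proof}
The map $f\mapsto(g\mapsto f(g)(1))$ identifies $\Ind_P^G(X_M)$ with the locally
constant, compactly supported functions on $NI_{M,1}\backslash G$. It takes
$f_{z^{-n}e}$ to $1_{Nz^nI_1}$. In particular the $\psi_n$ differ from one another
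by left translations, so they all have the same kernel. Put
$J_n=z^nI_1z^{-n}=N_nI_{M,1}N_n^-$. Then
$$\psi_n(1_{I_1z^{-n}x})=1_{NJ_nx}\qquad(x\in G).$$

Let $\Sigma=I_1\Sigma$ be a compact subset of $G$, and let $n$ be so large that
$N\cap\Sigma\Sigma^{-1}\subset N_n$. We claim that, for $x,y\in\Sigma$,
\begin{equation}\label{eq:disjoint}
NJ_nx\cap NJ_ny\ne\emptyset\quad\Longrightarrow\quad I_1z^{-n}x=I_1z^{-n}y.
\end{equation}
Indeed, if the two sets meet, then $ax=\nu by$ with $\nu\in N$ and
$a,b\in I_{M,1}N_n^-\subset I_1\cap J_n$. So $\nu=(ax)(by)^{-1}$ lies in
$N\cap\Sigma\Sigma^{-1}\subset J_n$, and hence $xy^{-1}=a^{-1}\nu b\in J_n$.

\emph{Injectivity.} Let $\varphi$ lie in the common kernel of the $\psi_n$. Choose
$\Sigma$ containing its support, and $n$ as above. The function $\tau^n\varphi$ is
supported on $I_1z^{-n}\Sigma$, and \eqref{eq:disjoint} shows that $\psi_n$ is
injective on such functions. Since $\psi_n\tau^n\varphi=\psi_0\varphi=0$, we get
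$\tau^n\varphi=0$.

\emph{Surjectivity.} Let $f$ be supported on $N\Sigma$ and fixed by an open
subgroup $U$. Enlarge $n$ so that $x^{-1}N_n^-x\subset U$ for all $x\in\Sigma$.
Then $f$ is constant on each set $NJ_nx=NI_{M,1}N_n^-x$ with $x\in\Sigma$. These
sets are finite in number, they cover the support of $f$, and by
\eqref{eq:disjoint} any two are equal or disjoint. So $f$ is in the image of
$\psi_n$.
\end{proof}

\begin{cor}\label{cor:degzero}
For $V\in\Rep(G)$ there is a natural isomorphism of $\cH_M$-modules
$\RP(V)^{I_{M,1}}\cong\RH(V^{I_1})$. If $V$ is injective, then $\delta_{V^{I_1}}$
is surjective.
\end{cor}

\begin{proof}
The usual presentation of a sequential direct limit is an exact sequence
$$0\longrightarrow\bigoplus_{n\ge0}X\longrightarrow\bigoplus_{n\ge0}X
\xrightarrow{\ \sum\psi_n\ }\Ind_P^G(X_M)\longrightarrow0,$$
whose first map is $(\varphi_n)_n\mapsto(\varphi_n-\tau\varphi_{n-1})_n$, with
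$\varphi_{-1}=0$. Applying $\Hom_G(-,V)$ and using adjunction, we get an exact
sequence
$$0\longrightarrow\RP(V)^{I_{M,1}}\longrightarrow\prod_{n\ge0}V^{I_1}
\xrightarrow{\ \delta\ }\prod_{n\ge0}V^{I_1},$$
in which $\delta$ is surjective if $V$ is injective. The first map sends $w$ to
$(\varepsilon(w\cdot t^{-n}))_n$, where $\varepsilon(w)$ is the image of $f_w$
under the counit $\Ind_P^G\RP(V)\to V$. By Lemma \ref{lem:linear}, $\varepsilon$
is $\cH_M^+$-linear. Our bijection onto $\ker(\delta)=\RH(V^{I_1})$ is therefore
$w\mapsto(a\mapsto\varepsilon(w\cdot a))$, which is $\cH_M$-linear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Let $\pi\to A^\bullet$ be an injective resolution in $\Rep(G)$, and put
$\fm^\bullet=(A^\bullet)^{I_1}$. The functor $\RP$ has an exact left adjoint, so
$\RP(A^\bullet)$ is a complex of injectives. Lemma \ref{lem:hyper} and Corollary
\ref{cor:degzero} give a spectral sequence with the required $E_2$ page and with
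abutment $h^{i+j}(\RH(\fm^\bullet))$. The corollary also gives an exact sequence
of complexes
$$0\longrightarrow\RH(\fm^\bullet)\longrightarrow\prod_{n\ge0}\fm^\bullet
\xrightarrow{\ \delta\ }\prod_{n\ge0}\fm^\bullet\longrightarrow0.$$
By (R3) and Lemma \ref{lem:fitting}, $\delta$ is surjective on cohomology. The long
exact sequence therefore shows that the canonical $\cH_M$-linear map
$h^q(\RH(\fm^\bullet))\to\RH(h^q(\fm^\bullet))=\RH(\rH^q(I_1,\pi))$ is bijective
for every $q$.
\end{proof}

\section{Duality}\label{sec:dual}

This section is independent of Section \ref{sec:ord}. Fix $\pi\in\Rep(G)$ and give
$\pi^\vee$ its profinite topology. Group cohomology always means continuous
cohomology.

\subsection{Review of Poincar\'e duality}\label{sub:review}

We need two classical facts about a pro-$p$ $p$-adic Lie group $U$ of dimension
$d$.
\begin{enumerate}
\item[(L1)] The ring $\Lambda(U)$ is noetherian. For profinite
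$\Lambda(U)$-modules $W$ one has $\Ext^n_{\Lambda(U)}(C,W)\cong\rH^n(U,W)$,
naturally in the pair $(U,W)$ \cite[V.2.2.4, V.3.2.7]{Laz}.
\item[(L2)] Suppose $U$ is torsion-free. Then $\rH^d(U,C)$ is a line, and
$\cores:\rH^d(U',C)\to\rH^d(U,C)$ is bijective for each open subgroup $U'$. For
finite-dimensional smooth $V$ and all $n\in\bbZ$, the cup product
$\rH^n(U,V^\vee)\times\rH^{d-n}(U,V)\to\rH^d(U,C)$ is perfect. See
\cite[V.2.5.8]{Laz}, \cite{Ser65}, and \cite[\S I.4.5, Prop.~30 and its
proof]{Ser}; one passes from $\bbF_p$ to $C$ using the trace $C\to\bbF_p$.
\end{enumerate}

The duality in (L2) extends to $\pi$. Let $U\subset G$ be open, pro-$p$ and
torsion-free, and let $V$ run over the finite-dimensional $U$-subrepresentations
of $\pi$. Compute the groups in (L1) with a resolution of $C$ by free
$\Lambda(U)$-modules of finite rank. Inverse limits of finite groups are exact, so
$\rH^n(U,\pi^\vee)=\varprojlim_V\rH^n(U,V^\vee)$. Together with (R2), this shows
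that the cup product induces a bijection
\begin{equation}\label{eq:PD}
\rH^n(U,\pi^\vee)\xrightarrow{\ \sim\ }
\Hom_C\big(\rH^{d-n}(U,\pi),\rH^d(U,C)\big).
\end{equation}

Now consider $\fo=\varprojlim_U\rH^d(U,C)$, the limit along corestrictions over all
torsion-free open pro-$p$ subgroups of $G$. By (L2) it is a line. The conjugation
maps $g_*$ make $G$ act on it, and the \emph{orientation character} $\xi$ is the
character of this action. It is trivial on each such $U$. A basis of $\fo$
provides isomorphisms $\int_U:\rH^d(U,C)\to C$ such that
\begin{equation}\label{eq:int}
\int_U\cores_{U'}^U(c)=\int_{U'}c\qquad\text{and}\qquad
\int_{gUg^{-1}}g_*c=\xi(g)\int_Uc.
\end{equation}

\begin{rmk}
This is the character $\xi=\psi\lambda^{-1}$ of \cite{Koz21}. Let
$\fI\cong\bbQ_p/\bbZ_p$ be the common dualizing module of the groups $U$. Its trace
maps $\rH^d(U,\fI)\cong\bbQ_p/\bbZ_p$ are compatible with corestriction
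\cite[\S I.3.5]{Ser}. The surjection $\rH^d(U,\fI[p])\to\rH^d(U,\fI)[p]$ is
bijective, as both groups have order $p$. So the traces trivialize the line
$\fo\otimes_{\bbF_p}\fI[p]$. By their definitions, $\psi$ is the character of $G$
on this line and $\lambda$ is its character on $\fI[p]$, whence $\psi=\xi\lambda$.
Our $\xi$ is also the character $\chi_G$ of \cite{SS}, which is shown there to be
trivial for reductive groups. We do not need that fact.
\end{rmk}

\subsection{Preparation}

For $W\in\{C,\pi,\pi^\vee\}$, let $\cC^n(W)$ be the space of continuous maps
$G^{n+1}\to W$. We give it the usual homogeneous differential and the $G$-action
$$(gf)(x_0,\dots,x_n)=g\,f(g^{-1}x_0,\dots,g^{-1}x_n).$$
For a compact open subgroup $U$, the complex $\cC^\bullet(W)^U$ computes
$\rH^\bullet(U,W)$. Indeed, restriction to $U^{\bullet+1}$ is a homotopy
equivalence onto the homogeneous cochains of $U$. A homotopy inverse is pullback
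along a $U$-equivariant retraction $r:G\to U$, and the homotopy is
$f\mapsto\sum_i(-1)^if(x_0,\dots,x_i,rx_i,\dots,rx_{n-1})$. On these complexes,
restriction, conjugation and corestriction are given by inclusion, the action of
$g$, and summation over cosets.

Let $Y^\bullet=\bigcup_U\cC^\bullet(\pi^\vee)^U$ be the subcomplex of smooth
vectors in $\cC^\bullet(\pi^\vee)$.

\begin{lemma}\label{lem:Y}
Each $Y^n$ is injective in $\Rep(G)$, and $h^j(Y^\bullet)\cong S^j(\pi)$ as
$G$-representations.
\end{lemma}

\begin{proof}
Let $E$ be the space of continuous maps $G^n\to\pi^\vee$. For $V\in\Rep(G)$,
setting $x_0=1$ gives a bijection $\Hom_G(V,Y^n)\to\Hom_C(V,E)$. Its inverse sends
$\ell$ to the map $\phi$ defined by
$$\phi(v)(x_0,\dots,x_n)=x_0\,\ell(x_0^{-1}v)(x_0^{-1}x_1,\dots,x_0^{-1}x_n).$$
Here $\phi(v)$ is continuous because $x_0\mapsto x_0^{-1}v$ is locally constant.
So $\Hom_G(-,Y^n)$ is exact.

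By definition, $S^j(\pi)=\varinjlim_U\Ext^j_{\Lambda(U)}(C,\pi^\vee)$, where the
limit is taken along restrictions and $G$ acts by conjugation. By (L1) this is
$\varinjlim_U\rH^j(U,\pi^\vee)=\varinjlim_Uh^j((Y^\bullet)^U)=h^j(Y^\bullet)$.
\end{proof}

\subsection{Duality}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
Lemmas \ref{lem:hyper} and \ref{lem:Y} give a spectral sequence of $\cH$-modules
$$\rH^i\big(I_1,S^j(\pi)\big)\Longrightarrow
h^{i+j}\big(\cC^\bullet(\pi^\vee)^{I_1}\big)=\rH^{i+j}(I_1,\pi^\vee).$$
By \eqref{eq:PD}, the pairing
$\langle\alpha,\beta\rangle=\int_{I_1}\alpha\smile\beta$ identifies the vector
space $\rH^n(I_1,\pi^\vee)$ with $\rH^{d-n}(I_1,\pi)^\vee$. It remains to compare
the Hecke actions.

Take cocycles $\alpha\in\cC^n(\pi^\vee)^{I_1}$ and
$\beta\in\cC^{d-n}(\pi)^{I_1}$. A Hecke operator is a composite of restriction,
conjugation and corestriction, so it acts on both by \eqref{eq:hecke}. The cup
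product
$$(\alpha\smile\beta)(x_0,\dots,x_d)
=\alpha(x_0,\dots,x_n)\big(\beta(x_n,\dots,x_d)\big)$$
is $G$-equivariant on cochains. Given $g\in G$, put $U=I_1\cap g^{-1}I_1g$, and let
$c$ be the $U$-invariant cocycle $(g^{-1}\alpha)\smile\beta$. Since $\alpha$ and
$\beta$ are fixed by $I_1$, we have
$$(\alpha\cdot\T_g)\smile\beta=\sum_{k\in I_1/U}kc\qquad\text{and}\qquad
\alpha\smile(\beta\cdot\T_{g^{-1}})=\sum_{k\in I_1/gUg^{-1}}kgc.$$
By \eqref{eq:int},
$$\langle\alpha\cdot\T_g,\beta\rangle=\int_Uc=\xi(g)^{-1}\int_{gUg^{-1}}gc
=\xi(g)^{-1}\langle\alpha,\beta\cdot\T_{g^{-1}}\rangle.$$
Thus $\rH^n(I_1,\pi^\vee)\cong\rH^{d-n}(I_1,\pi)^\vee(\xi)$ as $\cH$-modules.
\end{proof}

\section{An example}

We illustrate Theorem \ref{thm:ord}(a) with the trivial representation of an
arbitrary $G$. The group $N_0^-$ is torsion-free, of dimension $q$ say. By (L2),
corestriction $\rH^j(N_n^-,C)\to\rH^j(N_0^-,C)$ is dual to restriction in degree
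$q-j$. It is therefore bijective for $j=q$, and zero for $j\ne q$ once $n$ is
large. By \eqref{eq:RJ}, $\rH^j\ord(C)$ vanishes for $j\neq q$ and is a character
$\eta$ of $M$ for $j=q$. The spectral sequence collapses to isomorphisms of
$\cH_M$-modules
$$\RH\big(\rH^n(I_1,C)\big)\cong\rH^{n-q}(I_{M,1},\eta).$$
For $\mathrm{GL}_2(\bbQ_p)$ and $n=2$, this is the isomorphism used in
\cite[\S5.3.1]{Koz21}.

\appendix

\section{Groups of rank one}\label{app}

Suppose $\bG$ has semisimple $F$-rank at most $1$. Let $G_\aff$ be the open normal
subgroup of $G$ generated by the parahoric subgroups. In rank $1$ it acts on the
Bruhat--Tits tree with an edge as fundamental domain, so $G_\aff=K_1*_IK_2$ for two
parahoric subgroups $K_1,K_2$ \cite[\S I.4, Thm.~6]{Trees}. In rank $0$ the same
holds with $K_1=K_2=I$. Let $\Gamma$ be the group of values at a fixed uniformizer
of the cocharacters of the maximal split central torus. Then
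$\Gamma\cap G_\aff=\{1\}$, and $\Gamma\times G_\aff$ has finite index in $G$.

The shears in the next proof are the device familiar from Schanuel's lemma.

\begin{lemma}\label{lem:glue}
Every admissible $G_\aff$-representation $\pi$ embeds in a $G_\aff$-representation
$\Pi$ such that $\Pi|_I\cong C^\infty(I)^r$ for some finite $r$.
\end{lemma}

\begin{proof}
By (R3) there are $K_i$-equivariant embeddings $e_i:\pi\to C^\infty(K_i)^{r_i}$ for
$i=1,2$. Enlarge the $r_i$ so that $r_1[K_1:I]=r_2[K_2:I]=:s$. Over $I$, we may
then identify both targets with $E=C^\infty(I)^s$. Let $\rho_i$ be the resulting
action of $K_i$ on $E\oplus E$.

As $E$ is injective over $I$, it has $I$-endomorphisms $a,b$ with $ae_1=e_2$ and
$be_2=e_1$. The $I$-automorphisms $s_1(x,y)=(x,y+ax)$ and $s_2(x,y)=(x+by,y)$ of
$E\oplus E$ satisfy
$$s_1\circ(e_1,0)=(e_1,e_2)=s_2\circ(0,e_2).$$
Let $K_i$ act on $\Pi=E\oplus E$ by $s_i\rho_is_i^{-1}$. Both actions restrict to
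the given action of $I$, so they define an action of $K_1*_IK_2$. The embedding
$(e_1,e_2)$ is equivariant for both.
\end{proof}

\begin{propn}\label{prop:rank1}
If $\Omega$ is injective in $\Repl(G)$, then $\rH^j(N_0^-,\Omega)=0$ for all $j>0$.
\end{propn}

\begin{proof}
The finitely generated subrepresentations $\pi\subset\Omega$ are admissible by
(R3), and $\Omega$ is their filtered union. By (R2), it suffices to show that each
map $\rH^j(N_0^-,\pi)\to\rH^j(N_0^-,\Omega)$ is zero.

Choose a compact open subgroup $U$ such that $\pi^U$ generates $\pi$. The set
$\pi^U$ is finite, because $C$ is. So a finite index subgroup $\Gamma'$ of the
central group $\Gamma$ acts trivially on $\pi^U$, and hence on $\pi$. The subgroup
$G'=\Gamma'\times G_\aff$ is open, normal and of finite index in $G$. Embed
$\pi|_{G_\aff}$ in $\Pi$ as in Lemma \ref{lem:glue}, and let $\Gamma'$ act
trivially on $\Pi$. The embedding is then $G'$-equivariant, and it induces an
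embedding of admissible $G$-representations
$$\cind_{G'}^G(\pi|_{G'})\hookrightarrow\cind_{G'}^G(\Pi).$$
By Frobenius reciprocity and the injectivity of $\Omega$, the inclusion
$\pi\subset\Omega$ extends to a $G'$-map $\Pi\to\Omega$. The map on cohomology
therefore factors through $\rH^j(N_0^-,\Pi)$. This group vanishes by (R1), since
$\Pi$ is injective over $I\supset N_0^-$.
\end{proof}

\end{document}
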